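\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hh}{\widetilde{\mathfrak h}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Maximal subalgebras of exceptional Lie algebras]{A short proof of the classification of maximal subalgebras of exceptional Lie algebras in good characteristic}
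\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be the Lie algebra of an exceptional simple algebraic group in good characteristic $p$. Premet and Stewart showed that a maximal subalgebra of $\g$ is the Lie algebra of a maximal connected subgroup, a Witt algebra, or an exotic semidirect product. The last kind occurs only in type ${\rm E}_7$, with one conjugacy class for $p=5$ and one for $p=7$. We give a shorter proof, starting from the same earlier theorems of Premet and of Herpel and Stewart. The computer calculations and the orbit-by-orbit analysis are replaced by linear algebra in the exterior powers of a $p$-dimensional space.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p$, and $G$ is a simple algebraic $k$-group of exceptional type for which $p$ is good. Thus $p\ge5$, and $p\ge7$ in type ${\rm E}_8$. The restricted Lie algebra $\g=\Lie(G)$ is then simple, it does not depend on the isogeny type of $G$, and its Killing form $\kappa$ is non-degenerate. Premet \cite{P17} proved that the maximal subalgebras of $\g$ with nonzero radical are parabolic. The semisimple ones were classified by Premet and Stewart \cite{PS}, and our purpose is to simplify that classification.

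Put $\OO_m=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ and $W_m=\Der(\OO_m)$. We abbreviate $\OO_1$ to $\OO=k[x]/(x^p)$ and write $\partial=d/dx$. An element or subalgebra of $W_m$ is \emph{transitive} if it does not preserve the maximal ideal $\OO_m^+$. (For subalgebras we use this term only when $m=1$, where it has its usual meaning.) An \emph{exotic semidirect product} is a Lie algebra $(\fsl_2\otimes\OO)\rtimes\mathcal D$, where $\mathcal D$ is a transitive restricted subalgebra of the Witt algebra $W_1$. The sum of the minimal ideals of a Lie algebra $\h$ is denoted by $\Soc(\h)$.

The classification consists of the following two statements, which are Theorems~1.1 and~1.2 of \cite{PS}.

\begin{theorem}\label{T1}
Suppose that a semisimple restricted subalgebra $\h$ of $\g$ has a non-simple minimal ideal. Then $G$ has type ${\rm E}_7$ or ${\rm E}_8$, and $p$ is $5$ or $7$.
\begin{enumerate}
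\item In type ${\rm E}_8$, the algebra $\h$ lies in a subalgebra of maximal rank and type ${\rm E}_7{\rm A}_1$, so it is not maximal.
\end{enumerate}
Now let $G$ be adjoint of type ${\rm E}_7$. Put $N=N_G(\Soc(\h))$ and $\hh=\n_\g(\Soc(\h))$.
\begin{enumerate}\setcounter{enumi}{1}
\item $\Soc(\h)\cong\fsl_2\otimes\OO$, and $\h\cong(\fsl_2\otimes\OO)\rtimes\mathcal D$ is an exotic semidirect product.
\item $N$ is connected and permutes the nonzero $\fsl_2$-triples of $\Soc(\h)$ transitively. Their nilpotent members have label ${\rm A}_3{\rm A}_2{\rm A}_1$ if $p=5$, and ${\rm A}_2{\rm A}_1^3$ if $p=7$.
\item $\hh$ is semisimple and maximal in $\g$. It contains $\Lie(N)$ with codimension one, and it equals $\h+\Lie(N)$.
\item For each of $p=5$ and $p=7$, the maximal exotic semidirect products in $\g$ form exactly one $G$-conjugacy class. They have $\mathcal D\cong\fsl_2$ if $p=5$, and $\mathcal D=W_1$ if $p=7$.
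\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $\m$ be a semisimple maximal subalgebra of $\g$ whose minimal ideals are all simple. Then either
\begin{enumerate}
\item $\m=\Lie(M)$, where $M$ is a semisimple maximal connected subgroup of $G$; or
\item $G$ is not of type ${\rm E}_6$, its Coxeter number is $p-1$, and $\m$ is conjugate to the Witt algebra generated by a highest root vector and the sum of the negative simple root vectors.
\end{enumerate}
\end{theorem}

Like \cite{PS}, we start from Premet's theorem and from the results of Herpel and Stewart \cite{HS} on simple subalgebras. These are stated in \S\ref{inputs}, and we do not reprove them. No result of \cite{PS} is assumed. The proof differs from the original one in three places.

First, \cite{PS} locates $\Soc(\h)$ by going through nilpotent orbits, and proves its uniqueness by four calculations in GAP. Here both steps follow from one calculation in $\bigwedge^jV$, where $\dim V=p$ (\S\ref{socle}). The socle turns out to be generated, under one nilpotent element, by the weight space of weight $2p-2$ of a cocharacter. Its existence and its normalisers can be read off from this description, with no $p$-adic lifting of exponentials.

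Second, to integrate a classical simple subalgebra, \cite{PS} uses the classification of reachable nilpotent elements \cite{PSt} and a case settled in \cite{ST}. We exponentiate a long root element only on a generating subspace, and remove the one possible obstruction by taking a trace (\S\ref{rank2}).

Third, we prove that $\hh$ is maximal without the list of maximal subgroups in \cite{LS}. Tables of nilpotent orbits are needed only to name the orbits in Theorem~\ref{T1}(iii).

Several ideas come from \cite{PS}. These are the reduction to a Levi subalgebra with a factor $\fsl_p$, the construction of the socle by repeatedly differentiating a highest root vector, the use of smooth centralisers for decomposable socles, and exponentiation controlled by the weight bound $2p-2$. The induced structure of $V$ in Lemma~\ref{kernel}(a) appears there for $p=7$, and \S\ref{rank1} is a variant of their argument for $\fsl_2$. The facts about alternating polynomials that we use are classical.

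\section{Preliminaries}

We take $G$ simply connected, except in \S\ref{NG}. Centralisers of an element $y$ are written $G_y$ and $\g_y$. An element $y$ is \emph{toral} if $y^{[p]}=y$, and a toral subalgebra is one spanned by commuting toral elements. Since $p$ is good, the centraliser in $G$ of a toral subalgebra is a Levi subgroup \cite{St}.

\subsection{Simple and semisimple subalgebras}\label{inputs}
A simple Lie algebra is \emph{classical} if it has the form $[\Lie(H),\Lie(H)]$ for a simple adjoint group $H$. We use the following results.

\begin{itemize}
\item[(A)] A maximal subalgebra of $\g$ with nonzero solvable radical is the Lie algebra of a parabolic subgroup \cite[Theorem 1.1]{P17}.
\item[(B)] Every simple subalgebra of $\g$ is classical or isomorphic to $W_1$ \cite[Theorem 1.3]{HS}.
\item[(C)] A maximal subalgebra isomorphic to $W_1$ is as in Theorem~\ref{T2}(ii) \cite[Theorem~1.1 and Lemma~3.6]{HS}. (In type ${\rm E}_6$ the two generators lie in a subalgebra of type ${\rm F}_4$.)
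\item[(D)] A non-simple minimal ideal of a semisimple Lie algebra is isomorphic to $S\otimes\OO_m$, with $S$ simple and $m\ge1$. Moreover $\Der(S\otimes\OO_m)=(\Der(S)\otimes\OO_m)\rtimes W_m$. This is Block's theorem \cite[\S3.3]{Str}.
\item[(E)] If $H$ is simple and adjoint and $p>3$, then $[\Lie(H),\Lie(H)]$ is simple, with derivation algebra $\Lie(H)$ \cite[Lemma 2.7]{BGP}. All derivations of $W_1$ are inner \cite{Str}.
\item[(F)] $\Lie(C_G(\mathfrak a))=\fc_\g(\mathfrak a)$ for every subalgebra $\mathfrak a$ of $\g$ \cite[Theorem 1.2]{BMRT}.
\end{itemize}

Since $\g$ is simple, a maximal subalgebra is the normaliser of each of its nonzero ideals. In particular it is restricted.

\begin{lemma}\label{restricted}
Let $I$ be an ideal of a semisimple restricted subalgebra $\h$ of $\g$. If $I$ admits a $p$-map, then this is the restriction of the $p$-map of $\g$.
\end{lemma}
\begin{proof}
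The difference of the two $p$th powers of an element of $I$ centralises $I$. It therefore lies in the centre of the $p$-closure of $I$ in $\h$. That centre is an abelian ideal of $\h$, so it is zero.
\end{proof}

\subsection{Cocharacters and exponentiation}\label{cochar}
For a cocharacter $\tau$, let $\g(i)$ be its $i$th weight space and put $\g(\ge r)=\bigoplus_{i\ge r}\g(i)$. We use the same notation for $\tau$-stable subspaces.

Every nonzero nilpotent $e\in\g$ has an \emph{associated} cocharacter $\tau$. This means that $e\in\g(2)$, and that $\tau$ takes values in the derived group of a Levi subgroup $L_e$ in whose Lie algebra $e$ is distinguished. The following facts are standard; see \cite[\S5]{Jan} and \cite{P03}.

\begin{itemize}
\item[(N1)] $\g_e=\Lie(G_e)\subseteq\g(\ge0)$ and $[e,\g(0)]=\g(2)$.
\item[(N2)] The group $C_e=G_e\cap C_G(\tau)$ is reductive, with Lie algebra $\g_e(0)$ and maximal torus $T_e=Z(L_e)^\circ$. The group $N_G(ke)$ has Lie algebra $\n_\g(ke)$ and maximal torus $\tau(\Gm)T_e$.
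\item[(N3)] If $e^{[p]}=0$, then $\g(i)=0$ for $i>2p-2$. There is then a homomorphism $\SL_2\to G$ which restricts to $\tau$ on the diagonal torus, and whose differential sends the standard triple to a triple $(e,h_\tau,f_\tau)$. See \cite{Sei} and \cite[Proposition 33]{McN}.
\end{itemize}
In (N3), the element $f_\tau$ commutes with $\g_e(0)$. Indeed, $\ad e$ kills $[\g_e(0),f_\tau]$ and is injective on $\g(-2)$.

\begin{lemma}\label{exp}
Let $\tau$ be a cocharacter and $d\ge2$. Let $\varepsilon\colon\mathbb G_a\to G$ be a homomorphism with tangent vector $y$, such that $\tau(s)\varepsilon(t)\tau(s)^{-1}=\varepsilon(s^dt)$. If $\g(\ge 2p+r)=0$, then
\[
\Ad\varepsilon(t)\,v=\sum_{i<p}\frac{t^i}{i!}(\ad y)^iv\qquad\text{for all }v\in\g(\ge r).
\]
\end{lemma}
\begin{proof}
Write $\Ad\varepsilon(t)=\sum t^iX_i$. The group law gives $X_1X_i=(i+1)X_{i+1}$, so $X_i=(\ad y)^i/i!$ for $i<p$. Each $X_i$ has weight $di$, so it kills $\g(\ge r)$ when $i\ge p$.
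\end{proof}

\begin{lemma}\label{J}
Let $\tau$ be a cocharacter with no weight above $2p-2$ on $\g$, and let $f\in\g(\ge-2)$ satisfy $f^{[p]}=0$. Then $J=\sum_{i<p}(\ad f)^i\g(2p-2)$ is a subalgebra of $\g(\ge0)$ normalised by $f$.
\end{lemma}
\begin{proof}
Clearly $J\subseteq\g(\ge0)$, so $[J,\g(2p-2)]\subseteq\g(2p-2)\subseteq J$. The normaliser of the subspace $J$ is thus a subalgebra containing $f$ and $\g(2p-2)$. Hence it contains $J$.
\end{proof}

\begin{lemma}\label{string}
Let $(e,h,f)$ be an $\fsl_2$-triple in $\g$, and let $y\neq0$ satisfy $[h,y]=-2y$ and $[f,[e,y]]=0$. Then $(\ad f)^{p-2}y\ne0$.
\end{lemma}
\begin{proof}
For $i\ge1$ we have $(\ad e)(\ad f)^iy=-i(i+1)(\ad f)^{i-1}y$.
\end{proof}

\subsection{Levi subgroups with a component of type ${\rm A}_{p-1}$}\label{levi}
Put $q=(p-1)/2$. The Dynkin diagram of $G$ has a subdiagram of type ${\rm A}_{p-1}$ in exactly the four cases of the table below. In each case, deleting the simple root $\alpha$ (numbered as in \cite{Bou}) gives a maximal Levi subgroup $L$ with derived group
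\[
L'=\SL(V)\times\SL_n,\qquad \dim V=p.
\]
Put $\fl=\Lie(L)$ and $\fl'=[\fl,\fl]=\fsl(V)\oplus\fsl_n$. Let $\g=\bigoplus\g[i]$ be the grading by the coefficient of $\alpha$. The $L'$-modules $\g[i]$ can be read off from the root system. In the table, $k^n$ stands for the natural $\SL_n$-module or its dual.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccc|l|ccc}
G&p&\alpha&n&\g[1],\ \g[2],\ \dots&U_1&U_2&U_3\\ \hline
{\rm E}_6&5&\alpha_5&2&\bigwedge^2V\otimes k^2,\ \ \bigwedge^4V&k&k^2&\\
{\rm E}_7&5&\alpha_5&3&\bigwedge^2V\otimes k^3,\ \ \bigwedge^4V\otimes k^3,\ \ V&k\oplus k^3&k^3&\\
{\rm E}_7&7&\alpha_2&1&\bigwedge^3V,\ \ \bigwedge^6V&k&0&k\\
{\rm E}_8&7&\alpha_3&2&\bigwedge^2V\otimes k^2,\ \ \bigwedge^4V,\ \ \bigwedge^6V\otimes k^2,\ \ V&k\oplus k^2&k^2&k
\end{array}
\]
Let $Z={\rm Id}_V\in\fsl(V)$, and let $\g^j$ be the $j$-eigenspace of $\ad Z$. Then $\g^0=\fl$ and $G_Z=L$. For $1\le j\le q$ we have
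\[
\g^j\cong{\textstyle\bigwedge^j}V\otimes U_j,\qquad \g^{-j}\cong({\textstyle\bigwedge^j}V)^*\otimes U_j^*,
\]
where the $\SL_n$-modules $U_j$ are listed in the table, and $\kappa$ is the natural pairing between the two spaces. Note that $\g^q=\g[1]$ in type ${\rm E}_7$, and $\g^q=\g[-2]$ in type ${\rm E}_8$.

The form $\kappa$ is non-degenerate on $\fl$, and $\fl'$ has codimension one in $\fl$. So $\fl'=\fl\cap Z^\perp$, and therefore
\begin{equation}\label{perfect}
\fc_\g(S)\subseteq\fl'\quad\text{for every subalgebra $S$ with }Z\in[S,S].
\end{equation}

\begin{lemma}\label{centre}
Let $K$ be a Levi subgroup of $G$ such that $[\Lie(K),\Lie(K)]$ has nonzero centre. Then $(G,p)$ occurs in the table. After conjugation, $\SL(V)$ is a simple component of $K$, this centre is $kZ$, and $K\subseteq L$.
\end{lemma}
\begin{proof}
As $p>3$, only components of type ${\rm A}_{rp-1}$ contribute to the centre. The Dynkin diagram has room for only one of these, and only with $r=1$. In each case of the table, the subdiagrams of type ${\rm A}_{p-1}$ are conjugate under the Weyl group. So we may take the component to be $\SL(V)$, and then $K\subseteq G_Z=L$.
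\end{proof}

\begin{lemma}\label{top}
Let $e=e_1+e_2\in\fsl(V)\oplus\fsl_n$ be nilpotent, with $e_1$ regular, and let $\tau$ be an associated cocharacter with values in $L'$. Then $\g(2p-2)\not\subseteq\fl$ if and only if either $p=7$, or $G$ has type ${\rm E}_7$ and $e_2$ is regular in $\fsl_n$. In that case $\fl(1)=0$, and $\g(2p-2)$ is the sum of three lines, lying in $\fsl(V)$, $\g^q$ and $\g^{-q}$.
\end{lemma}
\begin{proof}
The largest weight on $\fl$ is $2p-2$, and it occurs once, in $\fsl(V)$. The largest weight on $\bigwedge^jV$ is $j(p-j)$, and it also occurs once. The largest weight on $k^n$ is at most $n-1$, with equality only for regular $e_2$. The table now shows that $2p-2$ is reached on $\g^{\pm j}$ only for $j=q$, and only in the stated cases. In these cases $n\le2$ or $e_2$ is regular, so all weights on $\fl$ are even.
\end{proof}

\section{Subalgebras with a non-simple minimal ideal}

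\subsection{The general setup}\label{setup}
Let $\h$ be as in Theorem~\ref{T1}, and let $I=S\otimes\OO_m$ be a non-simple minimal ideal, as in (D). Identify $S$ with $S\otimes1$. By (B) the algebra $S$ admits a $p$-map. So Lemma~\ref{restricted} gives $(s\otimes a)^{[p]}=s^{[p]}\otimes a^p$ in $\g$. In particular, the elements $s\otimes a$ with $a\in\OO_m^+$ are nilpotent.

By (D), each $D\in\h$ induces a derivation of $\OO_m$, which we also denote by $D$. It is characterised by $[D,av]=D(a)v+a[D,v]$ for $a\in\OO_m$ and $v\in I$. Some element of $\h$ is transitive, since otherwise $S\otimes\OO_m^+$ would be an ideal of $\h$.

\begin{lemma}\label{first}
The pair $(G,p)$ occurs in the table, $m=1$, and $S$ is $\fsl_2$ or $W_1$. Every nonzero toral subalgebra of $S$ is $G$-conjugate to $kZ$.
\end{lemma}
\begin{proof}
Let $\ft\ne0$ be a toral subalgebra of $S$ and put $K=C_G(\ft)$. Since $[\ft,\h]\subseteq I$, we have $\h=I+\fc_\h(\ft)$. So there are $D\in\fc_\h(\ft)$ and $a\in\OO_m^+$ such that $D(a)$ is a unit. For $z\in\ft$, the element $[D,z\otimes a]=z\otimes D(a)$ lies in $[\Lie(K),\Lie(K)]$, which is the Lie algebra of the derived group of $K$. So does its semisimple part, which is a nonzero multiple of $z$. By Lemma~\ref{centre} we may conjugate so that $\ft=kZ$.

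Thus $S$ has toral rank one, and (B) shows that it is $\fsl_2$ or $W_1$. The space $Z\otimes\OO_m^+$ consists of commuting nilpotent elements of $\fl$. These lie in $\fl'$ and can be triangularised simultaneously. Hence $p^m-1\le p(p-1)/2+3$, which forces $m=1$.
\end{proof}

We apply the lemma to a Cartan subalgebra of $\fsl_2$, or to $k(1+x)\partial\subset W_1$. So we may assume that $Z\in S$, and that for each nonzero eigenvalue $j$ of $\ad Z$ on $S$ there are
\begin{equation}\label{ef}
e\in S\cap\g^j,\quad f\in S\cap\g^{-j}\quad\text{with}\quad[e,f]=Z.
\end{equation}
For $S=W_1$, every element of $\F_p^\times$ is such an eigenvalue.

All derivations of $S$ are inner, so (D) gives $\h=I\oplus\fc_\h(S)$. Fix a transitive element $D\in\fc_\h(S)$. By Jordan decomposition in this restricted algebra, we may take $D$ to be nilpotent or toral. By \eqref{perfect} we have $D\in\fl'$. Also $Z\otimes\OO\subseteq\fl'$, so all of these elements act on $V$.

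The \emph{order} of a nonzero $a\in\OO$ is the largest $r$ with $a\in x^r\OO$. The derivation $D$ lowers every positive order by exactly one.

\subsection{Describing the socle}\label{socle}
Choose a nonzero $v_0\in V$ killed by $Z\otimes\OO^+$, and put $v_i=D^iv_0$ for $0\le i<p$. For $1\le j\le q$, put $w=v_0\wedge\dots\wedge v_{j-1}$.

\begin{lemma}\label{kernel}
\begin{itemize}
\item[(a)] The $v_i$ form a basis of $V$. Define $Y$ by $Yv_i=iv_{i-1}$. If $a\in\OO$ has order $r$, then $Z\otimes a$ acts on $V$ as a nonzero multiple of $Y^r$ plus a combination of higher powers of $Y$.
\item[(b)] Let $w^*\in(\bigwedge^jV)^*$ be the coefficient of $v_{p-j}\wedge\dots\wedge v_{p-1}$. Every vector of $\g^j$ killed by $Z\otimes\OO^+$ lies in $w\otimes U_j$, and every such vector of $\g^{-j}$ lies in $w^*\otimes U_j^*$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $(Z\otimes a)v_0=a(0)v_0$. Commuting $Z\otimes a$ past $D^i$ gives
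\[
(Z\otimes a)v_i=\sum_{r}(-1)^r\binom ir(D^ra)(0)\,v_{i-r}.
\]
Thus $Z\otimes x^i$ kills $v_0,\dots,v_{i-1}$ and sends $v_i$ to a nonzero multiple of $v_0$. So the $v_i$ are independent. The formula then says that $Z\otimes a$ acts as $\sum_r(-1)^r(D^ra)(0)Y^r/r!$.

(b) The projection of $Z\otimes\OO$ to $\fsl_n$ consists of commuting nilpotent matrices. As $n\le3$, it has dimension at most $n-1$. The kernel of this projection is $D$-stable and has dimension at least $p-n+1\ge q+1$. It therefore contains elements $Z\otimes a_r$ with $a_r$ of order $r$, for $r=1,\dots,q$. These act only on the first tensor factor of $\g^{\pm j}$.

Give $v_i$ degree $i$. Then $w$ and $w^*$ span the components of least degree in $\bigwedge^jV$ and its dual. If a vector in either space is killed by all the $Z\otimes a_r$, then by (a) its component of greatest degree is killed by the elements $Y,Y^2,\dots,Y^j$ of $\fsl(V)$. So it suffices to show that their common kernel is one-dimensional, in each of the two spaces.

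Both $V$ and $V^*$ are isomorphic to $k[y]/(y^p)$ as $k[Y]$-modules. So each of the two spaces is dual to $\bigwedge^j(k[y]/(y^p))$. The latter is a quotient of the space of alternating polynomials in $y_1,\dots,y_j$, and $Y^r$ acts on it as multiplication by $\pm(y_1^r+\dots+y_j^r)$. Every alternating polynomial is the Vandermonde determinant times a symmetric polynomial. Since $j<p$, the first $j$ power sums generate the symmetric polynomials. Hence the images of $Y,\dots,Y^j$ span a subspace of codimension one, as required.
\end{proof}

Now take $e,f$ as in \eqref{ef}, with $1\le j\le q$. The elements $e\otimes x^{p-1}$ and $f\otimes x^{p-1}$ commute with $Z\otimes\OO^+$. Hence
\begin{equation}\label{pure}
e\otimes x^{p-1}=w\otimes u,\qquad f\otimes x^{p-1}=w^*\otimes u'
\end{equation}
for some $u\in U_j$ and $u'\in U_j^*$.

\begin{prop}\label{key}
We have $j=q$ and $S\cong\fsl_2$, and $G$ is not of type ${\rm E}_6$. If $d=\dim U_q$, then $u,Du,\dots,D^{d-1}u$ is a basis of $U_q$, and $u'$ vanishes on all its members except the last.
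\end{prop}
\begin{proof}
Let $X\in\fsl(V)$ send $v_0$ to $v_{p-1}$ and kill the other $v_i$. Put
\[
c_a=\kappa\big(X,\,[(\ad D)^a(e\otimes x^{p-1}),\,f\otimes x^{p-1}]\big).
\]
We find the first nonzero $c_a$ in two ways.

The bracket is zero for $a<p-1$, and is a nonzero multiple of $Z\otimes x^{p-1}$ for $a=p-1$. By Lemma~\ref{kernel}(a), the component of $Z\otimes x^{p-1}$ in $\fsl(V)$ is a root vector opposite to $X$. So the first nonzero $c_a$ is $c_{p-1}$.

On the other hand, \eqref{pure} and the invariance of $\kappa$ give
\[
c_a=\sum_b\binom ab\,\gamma_{a-b}\,u'(D^bu),\qquad\text{where }\gamma_a=w^*(XD^aw).
\]
Up to sign, $\gamma_a$ is the coefficient of $v_0\wedge v_{p-j}\wedge\dots\wedge v_{p-2}$ in $D^aw$. The degree of this monomial exceeds that of $w$ by
\[
a_0=(j-1)(p-1-j),
\]
and $D$ raises degrees by at most one. So $\gamma_a=0$ for $a<a_0$. Moreover $\pm\gamma_{a_0}$ counts the ways of passing from $w$ to this monomial by raising one index at a time, keeping the indices distinct. This is the number of standard tableaux on a $(j-1)\times(p-1-j)$ rectangle. It is $1$ for $j\le2$, and $5$ in the only other case, namely $j=3$ and $p=7$. Hence $\gamma_{a_0}\ne0$.

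Since $c_{p-1}\ne0$, there is a least $b_0$ with $u'(D^{b_0}u)\ne0$, and $a_0+b_0\le p-1$. Then $\binom{a_0+b_0}{b_0}\neq0$ in $k$, so the first nonzero $c_a$ is $c_{a_0+b_0}$. We conclude that $b_0=p-1-a_0$. By the minimality of $b_0$, the vectors $u,Du,\dots,D^{b_0}u$ are independent. Thus $\dim U_j\ge b_0+1$, which reads
\[
\dim U_1\ge p,\qquad \dim U_2\ge3,\qquad \dim U_3\ge1
\]
for $j=1,2,3$ respectively. By the table, the first inequality never holds. The second holds only for $({\rm E}_7,5)$, and the third requires $p=7$. In the surviving cases $j=q$ and $\dim U_q=b_0+1$. Finally, $S\not\cong W_1$, since $1$ is not an eigenvalue of $\ad Z$ on $S$.
\end{proof}

In type ${\rm E}_8$ we now have $\h=I+\fc_\h(S)\subseteq\g[-2]+\g[0]+\g[2]$. The subalgebra $\bigoplus_i\g[2i]$ is the fixed algebra of an inner involution. It has dimension $52+2(35+7)=136$, so it has type ${\rm E}_7{\rm A}_1$. This proves the first assertion of Theorem~\ref{T1}, and part (i).

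\subsection{Existence}\label{exist}
For the rest of this section, $G$ has type ${\rm E}_7$ and $p\in\{5,7\}$. With $U=U_q$, we have $L'=\SL(V)\times\SL(U)$ and $\g[1]=\bigwedge^qV\otimes U$.

Let $(E,H,F)$ be the principal $\fsl_2$-triple of $\fl'$. Let $\tau$ be the corresponding cocharacter of $L'$, so that $E\in\g(2)$ and $F\in\g(-2)$. Then $F^{[p]}=0$ and $-\tau$ is associated with $F$. By Lemma~\ref{top}, the top weight space $A=\g(2p-2)$ is spanned by the highest weight vectors of $\fsl(V)$, $\g[1]$ and $\g[-1]$. Put
\[
J=\bigoplus_{i<p}(\ad F)^iA,\qquad R=J(0)=(\ad F)^{p-1}A .
\]
By Lemma~\ref{J}, $J$ is a subalgebra. It is normalised by $E$, $H$ and $F$.

\begin{prop}\label{current}
We have $R\cong\fsl_2$ and $Z\in R$. There is an isomorphism $J\cong R\otimes\OO$ under which $J(2i)$ corresponds to $R\otimes x^i$ and $\ad F$ to $\partial$.
\end{prop}
\begin{proof}
By (N1), $\ad F$ is injective on $\g(i)$ for $i>0$. So $(\ad F)^i\colon J(2i)\to R$ is bijective for $i<p$, and $\dim R=3$. Also $[F,R]=0$, because $F^{[p]}=0$. Send $y\in J(2i)$ to $(\ad F)^iy\otimes x^i/i!$. By Leibniz's rule this defines the required isomorphism.

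By (N2), the group $C=(G_F\cap C_G(\tau))^\circ$ is reductive, and its maximal torus $Z(L)^\circ$ is one-dimensional. Its Lie algebra contains $R$. Hence $C$ is simple of type ${\rm A}_1$, and $R=\Lie(C)$. In particular $R$ contains $\Lie(Z(L)^\circ)=kZ$.
\end{proof}

We identify $J$ with $R\otimes\OO$. The group $C$ normalises $J$ and acts on it through the first factor. By the remark following (N3), $R$ commutes with $E$, as well as with $H$ and $F$.

\subsection{Uniqueness}\label{unique}

\begin{prop}\label{conj}
The ideal $I$ is $G$-conjugate to $J$.
\end{prop}
\begin{proof}
By Lemma~\ref{kernel} and Proposition~\ref{key}, the vectors $v_0\in V$ and $u\in U$ are cyclic for $D$. If $D$ is nilpotent, then it has the same characteristic polynomials on $V$ and $U$ as $F$.

Suppose that $D$ is toral. Its eigenvalues on each of $V$ and $U$ are then distinct elements of $\F_p$. On $V$ they exhaust $\F_p$. If $p=5$, the three eigenvalues on $U$ sum to zero, so they are $0$ and $\pm c$ for some $c\in\F_5^\times$; we replace $D$ by $c^{-1}D$. Now $D$ has the same characteristic polynomials on $V$ and $U$ as $F+\frac12H$.

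The highest weight vectors of $V$ and $U$ are cyclic for both $F$ and $F+\frac12H$. An operator with a cyclic vector is determined up to isomorphism by its characteristic polynomial. So after conjugating by $L'$ we may assume that $D$ is $F$ or $F+\frac12H$, and that $v_0$ and $u$ are highest weight vectors.

The flags that $v_0$ and $u$ generate under $D$ are now the standard ones. By Proposition~\ref{key}, both vectors in \eqref{pure} are then highest weight vectors, so they lie in $A$. Since $D$ normalises $J$, it follows that $J$ contains $e\otimes\OO$ and $f\otimes\OO$. These generate $I$, and $\dim I=3p=\dim J$.
\end{proof}

From now on we assume that $I=J$, and we put $\hh=\n_\g(J)$.

\subsection{The normaliser of the socle in $\g$}\label{Ng}

\begin{prop}\label{normaliser}
We have $\fc_\g(J)=0$ and $\hh=J\rtimes\fd$, where $\fd=\hh\cap\fc_\g(R)$. The action on $\OO$ identifies $\fd$ with $\langle\partial,x\partial,x^2\partial\rangle\cong\fsl_2$ if $p=5$, and with $W_1$ if $p=7$.
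\end{prop}
\begin{proof}
The centraliser $\fc_\g(J)$ is stable under $\tau$ and $\ad F$, and it lies in $\fl'$ by \eqref{perfect}. If it is nonzero, it contains a nonzero weight vector $y$ commuting with $F$. Write $F=F_V+F_U\in\fsl(V)\oplus\fsl(U)$. Multiples of $Z$ do not centralise $R$, so $y=aF_V^r+bF_U^r$ with $1\le r<p$. Since $y$ commutes with the highest root vector of $\fsl(V)$, we get $a=0$. Since $y$ kills the highest weight vector of $\bigwedge^qV\otimes U$, we then get $bF_U^r=0$. So $\fc_\g(J)=0$.

By (D), it follows that $\hh=J\rtimes\fd$, with $\fd$ a graded subalgebra of $W_1$. Here $x^i\partial$ has $\tau$-weight $2i-2$. As $F,H,E\in\fd$, the algebra $\fd$ contains $\partial$, $x\partial$ and $x^2\partial$. If it contains $x^i\partial$ for some $i\geq3$, then it contains $x^3\partial$, and so it equals $W_1$.

Let $p=5$. The projection of $\fd\subseteq\fl'$ to $\fsl_3$ is nonzero on $F$. It kills every vector of weight $6$, since the weights on $\fsl_3$ are at most $4$. As $W_1$ is simple and $x^4\partial$ has weight $6$, we get $\fd\ne W_1$.

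Let $p=7$. The weight $10$ occurs twice in $\fsl(V)$, once in each of $\g[\pm1]$, and nowhere else. So $\g(10)/J(10)$ is a one-dimensional $R$-module, which must be trivial. Thus $[\g(10),J(0)]\subseteq J$. Also $[\g(10),J(\ge2)]\subseteq\g(12)\subseteq J$. Hence $\g(10)\subseteq\hh$. So $\fd(10)\ne0$, and $\fd=W_1$.
\end{proof}

Any other minimal ideal of $\h$ would centralise $J$, so $\Soc(\h)=J$. Moreover $\h=J\rtimes(\h\cap\fd)$, which proves Theorem~\ref{T1}(ii). The ideal $J$ of $\hh$ is minimal, because $F$ acts as $\partial$. It is perfect and has zero centraliser, so $\hh$ is semisimple.

\subsection{The normaliser of the socle in $G$}\label{NG}
In this subsection $G$ is adjoint and $N=N_G(J)$. We keep the same names for the images of the subgroups introduced above.

\emph{The Lie algebra of $N$.} The group $N$ contains $C$ and $\tau(\Gm)$. Let $y\in\hh(d)\cap\fl'$, where $d\ge2$. The components of $y$ are nilpotent matrices of size at most $p$, so $t\mapsto\exp(ty)$ is a one-parameter subgroup of $L'$. By Lemma~\ref{exp}, it acts on $J\subseteq\g(\ge0)$ by the truncated exponential of $t\ad y$. So it lies in $N$.

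Hence $\Lie(N)$ contains $R$, $H$, $\fd(\ge2)$ and $Z\otimes\OO^+$, and these generate $\hh(\ge0)$. On the other hand, $N$ preserves the radical $R\otimes\OO^+$ of $J$, and $\ad F$ does not. Therefore
\[
\Lie(N)=\hh(\ge0),\qquad \hh=kF\oplus\Lie(N).
\]
As $\h$ contains a transitive element, we also have $\hh=\h+\Lie(N)$.

\emph{Transitivity.} The group $C$ and the subgroups $\exp(t\,Z\otimes x^i)$, for $1\le i<p$, generate a connected subgroup $N_1$ of $N$. It acts $\OO$-linearly on $J$, and its Lie algebra contains $J$. The group of $\OO$-linear automorphisms of $J$ is $\mathrm{PGL}_2(\OO)$, which is connected of dimension $3p$. Since $\ad$ is injective on $J$, the group $N_1$ maps onto it.

A nonzero $\fsl_2$-triple in $J$ is nonzero modulo the nilpotent ideal $R\otimes\OO^+$, so it is an $\OO$-basis of $J$. Hence $N_1$ permutes these triples transitively.

\emph{Connectedness.} Let $g\in N$. We multiply $g$ by elements of $N^\circ$ until it becomes the identity. By transitivity, we may assume that $g\in C_N(R)$. The Lie algebra of $C_N(R)$ lies in $kH\oplus\fd(\ge2)$, so $\tau(\Gm)$ is a maximal torus of $C_N(R)$. We may thus assume that $g$ normalises this torus. The weights on $J$ are non-negative and not all zero, so $g$ in fact centralises it. Then $g$ preserves $\hh(-2)=kF$. After multiplying by a value of $\tau$, we may assume that it fixes $F$.

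Now $g\in G_Z=L$ and $g$ centralises $\tau$, so $g$ lies in the maximal torus $C_L(\tau)$. Since $g$ fixes $F$, all simple roots of $L$ are trivial on $g$. Since it fixes $R\cap\g[1]\ne0$, so is $\alpha$. Hence $g=1$.

\emph{The nilpotent orbit.} Choose an $\fsl_2$-triple $(e,h,f)$ in $R$ with $e\in\g[1]$, $h\in kZ$ and $f\in\g[-1]$. By the table, $\g[1-p]=0$. So Lemma~\ref{string} shows that $\ad e$ is injective on $\g[-1]$. By duality $[\fl,e]=\g[1]$, so the $L$-orbit of $e$ is dense in $\g[1]$. The weighted Dynkin diagram of $e$ therefore has $2$ at $\alpha$ and $0$ elsewhere \cite[\S2]{P03}. Its label is ${\rm A}_3{\rm A}_2{\rm A}_1$ for $\alpha=\alpha_5$, and ${\rm A}_2{\rm A}_1^3$ for $\alpha=\alpha_2$ \cite[p.~403]{Car}. As $f$ is conjugate to $e$ under $C$, this proves Theorem~\ref{T1}(iii).

Parts (iv) and (v) will follow once $\hh$ is known to be maximal. We prove this in \S\ref{last}.

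\section{Maximal subalgebras with semisimple socles}

In \S\S\ref{dec}--\ref{rank1}, $\m$ is as in Theorem~\ref{T2}, and $M=N_G(\m)^\circ$.

\begin{lemma}\label{enough}
If $\Soc(\m)\subseteq\Lie(M)$, then Theorem~\ref{T2}(i) holds.
\end{lemma}
\begin{proof}
Put $\Sigma=\Soc(\m)$. Then $\Lie(M)\subseteq\n_\g(\m)=\m$, and $\m$ embeds in $\Der(\Sigma)$. A solvable ideal of $\Lie(M)$ meets $\Sigma$ trivially. It therefore centralises $\Sigma$, and so is zero. Hence $M$ is semisimple and $\Lie(M)$ has zero centre. So $\Lie(M)\cong\bigoplus\Lie(M_i)$, where the $M_i$ are the simple factors of the adjoint group of $M$.

The minimal ideals of $\Lie(M)$ are the algebras $[\Lie(M_i),\Lie(M_i)]$. Their sum is $\Sigma$, because $\Sigma$ is a sum of simple ideals and has zero centraliser. By (E) we get $\Der(\Sigma)\cong\Lie(M)$, so $\m=\Lie(M)$. The maximality of $\m$ then makes $M$ a maximal connected subgroup.
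\end{proof}

\subsection{Decomposable socles}\label{dec}
Suppose that $\m$ has distinct minimal ideals $S$ and $S'$. The group $C_G(S')$ normalises $\n_\g(S')=\m$, and by (F) its Lie algebra contains $S$. So $\Lie(M)$ contains every minimal ideal of $\m$, and Lemma~\ref{enough} applies.

We may therefore assume that $S=\Soc(\m)$ is simple. Then $M=N_G(S)^\circ$. By (B), the algebra $S$ is classical or isomorphic to $W_1$. By Lemma~\ref{restricted}, it is a restricted subalgebra of $\g$.

\subsection{Simple socles of toral rank at least two}\label{rank2}
Let $S$ be classical of rank at least two. Let $(e,h,f)$ be the $\fsl_2$-triple of a long root of $S$, and let $S=\bigoplus_{i=-2}^2S_i$ be the grading given by its coroot. Then $e^{[p]}=0$, and $h$ is toral and acts on $S_i$ as $i$. As the rank is at least two and $p>3$, we have
\[
[S_1,S_1]=S_2=ke,\qquad[S_{-1},S_{-1}]=S_{-2}=kf.
\]
The subalgebra generated by $S_1$ and $S_{-1}$ is therefore an ideal, so it equals $S$.

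The semisimple element $h$ is tangent to a maximal torus of $N_G(ke)$ \cite[11.8]{Bor}. So by (N2) we can choose a cocharacter $\tau$ associated with $e$ such that $h=h_\tau+z$, with $z\in\Lie(T_e)$.

\begin{lemma}\label{filtration}
$S_{1}+S_{-1}\subseteq\g(\ge-1)$.
\end{lemma}
\begin{proof}
We have $S_1\subseteq\g_e\subseteq\g(\ge0)$. Next, $(\ad e)^2$ kills $S_{-1}$, and by (N1) it is injective on $\g(i)$ for $i\le-3$. So $S_{-1}\subseteq\g(\ge-2)$. Suppose that some element of $S_{-1}$ has a nonzero component $y\in\g(-2)$. Then $(\ad e)^2y=0$. Since $h\in\g(0)$, we also have $[h,y]=-y$, and hence $[z,y]=y$. In particular $z\ne0$.

The element $z=[e,f-f_\tau]$ is fixed by $T_e$, so it lies in $[e,\Lie(L_e)]$. It is also central in $\Lie(L_e)$. By Lemma~\ref{centre}, we may assume that $z\in k^\times Z$, that $L_e\subseteq L$, and that $\SL(V)$ is a component of $L_e$. Since $e$ is distinguished in $\Lie(L_e)$, the pair $(e,\tau)$ is as in Lemma~\ref{top}.

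Now $[e,y]\in\g_e(0)$ commutes with $f_\tau$. By Lemma~\ref{string}, $(\ad f_\tau)^{p-2}y$ is a nonzero vector of $\g(2-2p)$, and $\ad z$ has eigenvalue $1$ on it. By duality $\g(2p-2)\not\subseteq\fl$. So Lemma~\ref{top} gives $\fl(1)=0$ and $\dim\g(2p-2)=3$.

Write $e=[u,u']$ with $u,u'\in S_1\subseteq\g_e$. The components of $u$ and $u'$ in $\g(1)$ have eigenvalue $1$ for both $h$ and $h_\tau$. So they lie in $\fl(1)=0$. Comparing components of weight $2$ and using (N1), we obtain
\[
e\in[\g_e(0),\g(2)]=[\g_e(0),[\g(0),e]]=[[\g_e(0),\g(0)],e].
\]
It follows that $h_\tau\in[\g(0),\g(0)]+\g_e(0)$.

We now take traces on $\g(2p-2)$. Commutators in $\g(0)$ have trace zero. The torus $T_e$ centralises $\fsl(V)$, and it acts on $\g^q$ by scalars. (For $p=7$ the $\SL(V)$-module $\g^q$ is irreducible, and for $p=5$ we have $L_e=L$.) It acts on $\g^{-q}$ by the inverse scalars. So $T_e$ has determinant $1$ on $\g(2p-2)$, and therefore so does $C_e^\circ$. Thus $\g_e(0)$ also acts with trace zero. But $h_\tau$ has trace $3(2p-2)=-6\ne0$, a contradiction.
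\end{proof}

Let $\varepsilon$ be the upper unitriangular subgroup of the $\SL_2$ given by (N3). Apply Lemma~\ref{exp} with $r=-1$. It shows that $\Ad\varepsilon(t)$ maps $S_1+S_{-1}$ into $S$. Since this subspace generates $S$, we get $\varepsilon(t)\in M$, and so $e\in\Lie(M)$.

The long root elements of $S$ span a nonzero subspace stable under the adjoint group of $S$. This subspace is an ideal, so it equals $S$. Hence $S\subseteq\Lie(M)$, and Lemma~\ref{enough} applies.

\subsection{Simple socles of toral rank one}\label{rank1}
In the remaining cases $S$ is $W_1$ or $\fsl_2$, and $\m=S$ by (E). The first case is covered by (C).

Let $(e,h,f)$ be a standard basis of $S\cong\fsl_2$, and let $\tau$ be associated with $e$. We have $h\in\n_\g(ke)\subseteq\g(\ge0)$, and so $f\in\g(\ge-2)$ by (N1).

Suppose that $\g(2p-2)\ne0$. This space is stable under $e$ and $h$. So the subalgebra $J$ of Lemma~\ref{J} is the $S$-submodule that it generates. As $J$ is nonzero and proper, maximality gives $\n_\g(J)=S$. Then $J$ is an ideal of $S$, so $S=J\subseteq\g(\ge0)$. But this makes $h=[e,f]\in\g(\ge2)$ nilpotent, which is absurd.

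Hence $\g(\ge2p-2)=0$. Now (N3) and Lemma~\ref{exp}, with $r=-2$, give $e\in\Lie(M)$. By symmetry $f\in\Lie(M)$, and Lemma~\ref{enough} applies. This completes the proof of Theorem~\ref{T2}.

\subsection{End of the proof of Theorem~\ref{T1}}\label{last}
We return to the notation of \S\S\ref{exist}--\ref{Ng}. Let $\m$ be a maximal subalgebra containing $\hh$. If $\m$ is semisimple and has a non-simple minimal ideal, then it lies in a conjugate of $\hh$ by Proposition~\ref{conj}, and so $\m=\hh$. Suppose that this is not the case. Since $\dim\m>p$, statement (A) and Theorem~\ref{T2} give $\m=\Lie(M)$ for some connected subgroup $M$.

Put $K=C_M(Z)^\circ$. Its Lie algebra is $\mathfrak k=\m\cap\fl$, by \cite[9.1]{Bor}. The toral element $Z=[F,Z\otimes x]$ is central in $\mathfrak k$ and lies in $[\mathfrak k,\mathfrak k]$. Its image in $\Lie(K/R_u(K))$ is nonzero and has the same two properties. So the reductive group $K/R_u(K)$ has a component of type ${\rm A}_{rp-1}$ for some $r\ge1$. Thus $\mathfrak k$ has a composition factor $\mathfrak{psl}_{rp}$, of dimension at least $p^2-2$.

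As $\dim\fl/\fsl(V)=n^2\le9$, this factor must occur in $(\mathfrak k\cap\fsl(V))/kZ$. Comparing dimensions, we get $\fsl(V)\subseteq\m$. The spaces $\g[\pm1]$ are irreducible under the algebra generated by $\fsl(V)$, $E$ and $F$, and each of them meets $J$ non-trivially. So $\m$ contains $\g[1]$ and $\g[-1]$. The subalgebra they generate is normalised by the root vectors of all simple roots and their negatives, so it is $\g$. This contradiction shows that $\hh$ is maximal.

Together with \S\S\ref{Ng}--\ref{NG}, this proves part (iv). Every exotic semidirect product that is maximal in $\g$ lies in a conjugate of $\hh$, and so equals that conjugate. Part (v) now follows from Proposition~\ref{normaliser}. \qed

\begin{thebibliography}{BMRT}

\bibitem[BMRT]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Complete reducibility and separability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4283--4311.

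\bibitem[BGP]{BGP} G.~Benkart, T.~Gregory and A.~Premet, \emph{The recognition theorem for graded Lie algebras in prime characteristic}, Mem. Amer. Math. Soc. \textbf{197} (2009), no.~920.

\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch.~IV--VI, Hermann, 1968.

\bibitem[Car]{Car} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[HS]{HS} S.~Herpel and D.~I.~Stewart, \emph{Maximal subalgebras of Cartan type in the exceptional Lie algebras}, Selecta Math. (N.S.) \textbf{22} (2016), 765--799.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

\bibitem[LS]{LS} M.~W.~Liebeck and G.~M.~Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{169} (2004), no.~802.

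\bibitem[McN]{McN} G.~J.~McNinch, \emph{Optimal $\SL(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426.

\bibitem[P03]{P03} A.~Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem[P17]{P17} A.~Premet, \emph{A modular analogue of Morozov's theorem on maximal subalgebras of simple Lie algebras}, Adv. Math. \textbf{311} (2017), 833--884.

\bibitem[PSt]{PSt} A.~Premet and D.~I.~Stewart, \emph{Rigid orbits and sheets in reductive Lie algebras over fields of prime characteristic}, J. Inst. Math. Jussieu \textbf{17} (2018), 583--613.

\bibitem[PS]{PS} A.~Premet and D.~I.~Stewart, \emph{Classification of the maximal subalgebras of exceptional Lie algebras over fields of good characteristic}, J. Amer. Math. Soc. \textbf{32} (2019), 965--1008; arXiv:1711.06988.

\bibitem[Sei]{Sei} G.~M.~Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

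\bibitem[St]{St} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

\bibitem[ST]{ST} D.~I.~Stewart and A.~R.~Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 68--100.

\bibitem[Str]{Str} H.~Strade, \emph{Simple Lie algebras over fields of positive characteristic. I. Structure theory}, de Gruyter, 2004.

\end{thebibliography}
\end{document}
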